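\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\bP}{\overline{\mathbb{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\bdd}{\text{-bdd}}
\newcommand{\cat}{{}^\frown}

\title[Rainbow sets at successors of singular cardinals]{The Rainbow Ramsey Theorem at All Successors of Singular Cardinals}
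\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E55}

\begin{document}

\begin{abstract}
We prove that the following is consistent relative to two supercompact cardinals: for every singular cardinal $\lambda$, every $\theta<\lambda$ and every coloring of the pairs from $\lambda^+$ which uses no color more than $\theta$ times, $\lambda^+$ is the union of $\lambda$ sets on whose pairs the coloring is injective. In particular, the rainbow Ramsey theorem can hold at $\aleph_{\omega+1}$, and at all successors of singular cardinals at once. The proof combines a preservation theorem for Radin forcing with interleaved collapses with an iteration theorem for the higher version of Todorcevic's forcing studied by Jakob and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem looks for a large set on which a given coloring is constant. Its rainbow counterpart starts from a coloring in which every color is rare, and looks for a large set on which no color is repeated. We use the following notation.

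\begin{definition}
A function $f$ with domain $[\kappa]^n$ is \emph{${<}\theta$-bounded} if all its fibers have size less than $\theta$, and \emph{$\theta$-bounded} if they have size at most $\theta$. A set $A\subseteq\kappa$ is \emph{$f$-rainbow} if $f$ is injective on $[A]^n$. The relation $\kappa\to^*(\alpha)^n_{\theta\bdd}$ says that every $\theta$-bounded $f\colon[\kappa]^n\to\kappa$ has a rainbow set of order type $\alpha$, and likewise for ${<}\theta$ in place of $\theta$.
\end{definition}

By the \emph{rainbow Ramsey theorem at $\kappa$} we mean $\kappa\to^*(\kappa)^2_{2\bdd}$. It follows from $\kappa\to(\kappa)^2_2$, but unlike that relation it can hold at a successor cardinal. Galvin refuted it at $\omega_1$ from $\mathsf{CH}$. Todorcevic \cite{To83} forced it, in the strong form that $\omega_1$ is a countable union of rainbow sets for each ${<}\omega$-bounded coloring. Abraham, Cummings and Smyth \cite{ACS} asked whether it is consistent at $\omega_2$. Jakob and Zhang \cite{JZ} recently showed that, under a game-theoretic hypothesis, a countably closed version of Todorcevic's forcing takes care of one coloring on $\omega_2$ without collapsing $\omega_2$. They used this to obtain closed rainbow sets of order type $\omega_1$, and left open whether the forcing can be iterated so as to preserve cardinals. A closely related problem is the consistency of the principle $(**)$ of Moore and Todorcevic \cite{MT}. A proof was announced by Neeman, but Krueger \cite{Kr}, who forces a part of that principle, describes the problem as unresolved.

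Less is known at the successor of a singular cardinal $\lambda$, a case raised by Abraham and Cummings \cite{AC}. Zhang \cite{Zh} proved that $\lambda\to^*(\lambda)^2_{\theta\bdd}$ for all $\theta<\lambda$ when $\lambda$ is a strong limit, and studied rainbow sets of order type at most $\cf(\lambda)^+$ for ${<}\lambda$-bounded colorings on $\lambda^+$. Garti and Zhang \cite{GZ} obtained the consistency of $\aleph_{\omega+1}\to^*(\omega_1)^2_{{<}\aleph_\omega\bdd}$. These results do not produce rainbow sets of size $\lambda^+$. One might expect that no theorem does, since at cardinals such as $\aleph_{\omega+1}$ pcf theory often turns counterexamples built from $\mathsf{GCH}$ into counterexamples in $\mathsf{ZFC}$ \cite{Sh}.

\begin{question}
Can $\lambda^+\to^*(\lambda^+)^2_{2\bdd}$ hold for a singular cardinal $\lambda$? Can it hold for $\lambda=\aleph_\omega$?
\end{question}

Our main result is that it can hold for all singular cardinals simultaneously, in the strong form of Todorcevic's theorem.

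\begin{theorem}\label{thm:main}
Relative to the existence of two supercompact cardinals, it is consistent that every singular cardinal $\lambda$ has the following properties.
\begin{enumerate}
\item $\lambda$ is a strong limit and $2^\lambda=\lambda^{++}$.
\item For every $\theta<\lambda$ and every $\theta$-bounded $f\colon[\lambda^+]^2\to\lambda^+$, the set $\lambda^+$ is the union of $\lambda$ many $f$-rainbow sets.
\end{enumerate}
\end{theorem}

In this model, every stationary subset of $\lambda^+$ has a stationary $f$-rainbow subset, and $\aleph_{\omega+1}\to^*(\aleph_{\omega+1})^2_{\aleph_n\bdd}$ holds for all $n<\omega$. Some large cardinals are necessary, because (2) implies $2^\lambda>\lambda^+$. We have not tried to optimize the hypothesis.

As in the work of D\v{z}amonja and Shelah \cite{DS}, we prepare a large cardinal while it is regular and singularize afterwards. Our preparation does not have to anticipate the singularizing forcing. It only has to secure the following property.

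\begin{definition}
For a regular cardinal $\nu$, let $\RR(\nu)$ be the statement that for every ${<}\nu$-bounded $f\colon[\nu^+]^2\to\nu^+$, the set $\nu^+$ is the union of $\nu$ many $f$-rainbow sets.
\end{definition}

Once $\nu$ has been singularized, a fiber of a new coloring need not be covered by a ground model set of size less than $\nu$, so $\RR(\nu)$ does not apply directly. Two facts close this gap. First, a function in the Radin extension can jump over a point of a suitable ground model club only by landing just above a point of the Radin club. Second, a suitable ground model rainbow set avoids these landing places once an initial segment has been removed from it.

The preparation is supplied by our second theorem.

\begin{theorem}\label{thm:regular}
Let $\mu$ be a regular uncountable cardinal, and let $\kappa>\mu$ be supercompact with $2^\kappa=\kappa^+$. There is a $\mu$-directed closed, $\kappa^+$-cc poset which forces $\kappa=\mu^+$, $2^\mu=\mu^{++}$ and $\RR(\mu)$.
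\end{theorem}

We need this for supercompact $\mu$; the case $\mu=\omega_1$ gives the relation asked about in \cite{ACS}. The iterands are versions of the poset of Jakob and Zhang, which descends from those in \cite{To83,ACS}. We also take from \cite{JZ} the idea of bounding color classes one at a time, each inside the next model of the side condition. The side conditions are symmetric systems with markers, in the sense of Asper\'o and Mota \cite{AM}; compare \cite{To85,AG,Kr}. The use of reflection at the cardinal which is to become $\mu^+$ goes back to Laver and Shelah \cite{LS}. To pass through limit stages we add a double induction, on the length of the iteration and on the height up to which two conditions have been reconciled.

The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:limitations} shows that several parameters in Theorem \ref{thm:main} cannot be improved.
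\item Section \ref{sec:iteration} defines the iteration.
\item Section \ref{sec:proper} proves that the iteration is proper for the models used as side conditions.
\item Section \ref{sec:radin} develops the version of Radin forcing that we need.
\item Section \ref{sec:transfer} turns $\RR(\nu)$ into rainbow partitions in the Radin extension.
\item Section \ref{sec:main} assembles the proofs of Theorems \ref{thm:main} and \ref{thm:regular}.
\item Section \ref{sec:questions} lists some open questions.
\end{enumerate}

We end the introduction with some conventions and a simple reduction. We write $f(\alpha,\beta)$ for $f(\{\alpha,\beta\})$. Stronger conditions are smaller, and $\mu$-closure and $\mu$-directed closure refer to families of size less than $\mu$.

\begin{definition}
A partial function $l$ on ordinals is \emph{good for $f$} if there are no $\alpha<\alpha'<\beta$ in $\dom(l)$ with $l(\alpha)=l(\alpha')=l(\beta)$ and $f(\alpha,\beta)=f(\alpha',\beta)$.
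\end{definition}

The next lemma is a form of the reduction to normal colorings in \cite{ACS}.

\begin{lemma}\label{lem:good}
Let $\nu$ be an infinite cardinal and let $f\colon[\nu^+]^2\to\nu^+$ be $\nu$-bounded. If some $l\colon\nu^+\to\nu$ is good for $f$, then $\nu^+$ is the union of $\nu$ many $f$-rainbow sets.
\end{lemma}

\begin{proof}
Let $E$ be the club of $\gamma<\nu^+$ such that every fiber of $f$ which meets $[\gamma]^2$ is contained in $[\gamma]^2$. Note that $0\in E$. Choose $l'\colon\nu^+\to\nu$ which is injective on $[\gamma,\gamma')$ whenever $\gamma<\gamma'$ are consecutive in $E$. If $l'$ is constant on $a\cup b$ and $f(a)=f(b)$, then $\max a=\max b$. Hence every set on which both $l$ and $l'$ are constant is rainbow.
\end{proof}

\section{Limitations}\label{sec:limitations}

Two restrictions on Theorem \ref{thm:main} are already known. The uniform bound $\theta$ cannot be dropped, since $\lambda^+\not\to^*(\cf(\lambda)^++1)^2_{{<}\lambda\bdd}$ for singular $\lambda$ \cite{Zh}. Nor can one ask for a rainbow club in $\lambda^+$, even for $2$-bounded colorings \cite{GZ}. We record three more, all proved by standard arguments.

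A \emph{matching} on $\beta$ is a family of pairwise disjoint two-element subsets of $\beta$. Given a matching $m_\beta$ on $\beta$ for each $\beta$, we obtain a $2$-bounded coloring by setting $f(\alpha,\beta)=f(\alpha',\beta)$ for $\{\alpha,\alpha'\}\in m_\beta$ and making no other identifications. The first proposition is Galvin's argument.

\begin{proposition}
If $\lambda$ is infinite and $2^\lambda=\lambda^+$, then $\lambda^+\not\to^*(\lambda^+)^2_{2\bdd}$.
\end{proposition}

\begin{proof}
Enumerate $[\lambda^+]^\lambda$ as $\langle X_\xi:\xi<\lambda^+\rangle$. By a recursion of length at most $\lambda$, choose $m_\beta$ so that it contains a pair from $X_\xi$ whenever $\xi<\beta$ and $X_\xi\subseteq\beta$. A set of size $\lambda^+$ includes some $X_\xi$ and has an element above $\xi$ and $\sup X_\xi$, so it is not rainbow.
\end{proof}

The number of pieces in Theorem \ref{thm:main} is the least possible.

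\begin{proposition}
If $\lambda$ is an uncountable strong limit cardinal, then there is a $2$-bounded coloring for which $\lambda^+$ is not the union of fewer than $\lambda$ rainbow sets.
\end{proposition}

\begin{proof}
Fix an infinite $\theta<\lambda$ and let $\chi=(2^\theta)^+$. Choose $\langle m_\beta:\beta<\chi\rangle$ so that every matching on $\chi$ of size at most $\theta$ occurs unboundedly often. Given a partition of $\chi$ into $\theta$ pieces, let $m$ consist of one pair from each piece with more than one element. Some $\beta$ with $m_\beta=m$ lies in such a piece, and that piece is not rainbow. Now place copies of these colorings, for all $\theta<\lambda$, on disjoint intervals of $\lambda^+$.
\end{proof}

Finally, the theorem does not extend to triples.

\begin{proposition}
$\aleph_{\omega+1}\not\to^*(\aleph_{\omega+1})^3_{2\bdd}$.
\end{proposition}

\begin{proof}
Write $\chi=\aleph_{\omega+1}$. Shelah \cite{Sh} proved $\chi\not\to[\chi]^2_\chi$, so there is $c\colon[\chi]^2\to[\chi]^2$ which takes every value on the pairs from each unbounded set. Whenever $\beta<\gamma$ and $c(\beta,\gamma)=\{\alpha,\alpha'\}\subseteq\beta$, give $\{\alpha,\beta,\gamma\}$ and $\{\alpha',\beta,\gamma\}$ the same color, and make no other identifications. No unbounded set is rainbow.
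\end{proof}

\section{Adding Rainbow Partitions}\label{sec:iteration}

In this section and the next, $\mu$ and $\kappa$ are as in Theorem \ref{thm:regular}. Let $H=H(\kappa^+)$, and fix $\phi\colon\kappa^+\to H$ which takes every value unboundedly often. Our side conditions are built from the substructures that witness the subcompactness of $\kappa$.

\begin{definition}
A \emph{model} is a set $N\prec(H,\in,\phi)$ of size less than $\kappa$ such that
\begin{enumerate}
\item $\delta_N:=N\cap\kappa$, the \emph{height} of $N$, is an inaccessible cardinal above $\mu$;
\item every function $g\colon\delta_N\to N$ is the restriction of a function $\tilde g\in N$ with domain $\kappa$.
\end{enumerate}
\end{definition}

A model $N$ is closed under sequences of length less than $\delta_N$, and each of its elements of size less than $\kappa$ is a subset of it. Moreover, every subset of $N$ of size at most $\delta_N$ has the form $A\cap N$ with $A\in N$: take the range of $\tilde g$, where $g$ enumerates the subset.

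\begin{lemma}\label{lem:models}
\begin{enumerate}
\item If $\cA$ expands $(H,\in,\phi)$ in a countable language and $x\in H$, then there is a model $N\prec\cA$ with $x\in N$.
\item If $N,N'$ are models of the same height and $i\in N\cap N'\cap\kappa^+$, then $N\cap i=N'\cap i$. Any isomorphism of $(N,\in,\phi)$ with $(N',\in,\phi)$ fixes $N\cap N'$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j$ witness that $\kappa$ is $\kappa^+$-supercompact. Each function from $\kappa$ to $j[H]$ equals $j(g)\uhr\kappa$ for some $g\in H$. So $j[H]$ witnesses the statement for $j(\cA)$ and $j(x)$ in the target of $j$.

(2) If $i>0$, both models contain the first surjection $e\colon\kappa\to i$ listed by $\phi$, and $N\cap i=e[\delta_N]=N'\cap i$. Thus $N\cap N'\cap\kappa^+$ is an initial segment of both $N\cap\kappa^+$ and $N'\cap\kappa^+$, and is fixed pointwise. Its image under $\phi$ is $N\cap N'$.
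\end{proof}

\begin{definition}
Let $\cA$ expand $(H,\in,\phi)$. A set $\cN$ of models, all elementary in $\cA$, is \emph{$\cA$-symmetric} if the following hold for $K,N,N'\in\cN$.
\begin{enumerate}
\item[(S1)] If $\delta_N=\delta_{N'}$, then $N$ and $N'$ are isomorphic as substructures of $\cA$. The unique isomorphism is denoted by $\pi_{N,N'}$.
\item[(S2)] If $\delta_K<\delta_N$, then $K$ is an element of some member of $\cN$ of height $\delta_N$.
\item[(S3)] If $K\in N$ and $\delta_N=\delta_{N'}$, then $\pi_{N,N'}(K)\in\cN$.
\end{enumerate}
\end{definition}

If $K\in N$ is any model elementary in $\cA$, then $\pi_{N,N'}(K)=\pi_{N,N'}[K]$ is again such a model, and it is isomorphic to $K$. The next lemma is due to Asper\'o and Mota \cite{AM} for countable models, and the proof is the same.

\begin{lemma}\label{lem:symmetric}
Let $\cN$ and $\cM$ be $\cA$-symmetric, with $M\in\cN$ and $\cN\cap M\subseteq\cM\subseteq M$. Let $T$ be the set of members of $\cN$ of height $\delta_M$. Then
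\[
\cN^*=\cN\cup\{\pi_{M,M'}(K):K\in\cM,\ M'\in T\}
\]
is $\cA$-symmetric.
\end{lemma}

\begin{proof}
Call a member of $\cN^*$ \emph{low} if its height is below $\delta_M$. By (S2) and (S3) for $\cN$, every low model has the form $\pi_{M,M'}(K)$ with $K\in\cM$. By Lemma \ref{lem:models}(2), $\cN^*\cap M'=\pi_{M,M'}[\cM]$ for every $M'\in T$. This gives (S1) and (S2).

For (S3) we may assume that $K$ is low. If $N$ and $N'$ are low, say $N\in M_1\in T$ and $N'\in M_2\in T$, apply $\pi_{M_1,M_2}$ to $K$ and $N$, and use (S3) for $\cN^*\cap M_2$. The case $N\in T$ is immediate. If $\delta_N>\delta_M$, choose $M'\in T$ and $N''\in\cN$ of height $\delta_N$ with $K\in M'\in N''$. Since $\pi_{N'',N}$ fixes $K$, the model $M_1=\pi_{N'',N}(M')\in T$ satisfies $K\in M_1\in N$. Then $M_2=\pi_{N,N'}(M_1)\in T$, and $\pi_{N,N'}(K)=\pi_{M_1,M_2}(K)\in\cN^*$.
\end{proof}

We now define posets $\dP_i\subseteq H$ by recursion on $i\le\kappa^+$. Once $\dP_k$ is known, for $k<\kappa^+$, let
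\[
\cH_k=(H,\in,\phi,\dP_k,k).
\]
Let $\dot f_k=\phi(k)$ if this is a $\dP_k$-name for a ${<}\mu$-bounded function from $[\kappa]^2$ to $\kappa$. Otherwise let $\dot f_k$ name an injection from $[\kappa]^2$ to $\kappa$.

\begin{definition}\label{def:iteration}
A condition in $\dP_i$ is a set $p$ of pairs $(k,N)$ and triples $(k,\alpha,c)$, where $k<i$, $N$ is a model, $\alpha<\kappa$ and $c<\mu$. We call $k$ the \emph{coordinate} of the pair or triple. We write $p\uhr k$ for the part of $p$ with coordinates below $k$, and set
\[
\cN^p_k=\{N:(k,N)\in p\},\qquad l^p_k=\{(\alpha,c):(k,\alpha,c)\in p\}.
\]
We require that fewer than $\mu$ models and fewer than $\mu$ triples occur in $p$, and that for each $k<i$:
\begin{enumerate}
\item $\cN^p_k$ is $\cH_k$-symmetric;
\item if $N\in\cN^p_k$ and $k'\in N\cap k$, then $N\in\cN^p_{k'}$;
\item $l^p_k$ is a function, and if $\alpha<\alpha'$ have the same value under it, then $\alpha<\delta_N\le\alpha'$ for some $N\in\cN^p_k$;
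\item $p\uhr k$ is in $\dP_k$ and forces that $l^p_k$ is good for $\dot f_k$.
\end{enumerate}
The order is reverse inclusion. A model $N$ is \emph{$i$-active} in $p$ if $(k,N)\in p$ for all $k\in N\cap i$.
\end{definition}

If $(k,N)\in p$, then $k\in N$. Hence $|p|<\kappa$, and $\dP_{\kappa^+}=\bigcup_{i<\kappa^+}\dP_i$. For $k<i$ we have $\dP_k=\{p\in\dP_i:p=p\uhr k\}$. In particular, if $N\prec\cH_i$ and $k\in N\cap i$, then $N\prec\cH_k$. The following facts are checked one coordinate at a time, using induction on $k$ for clause (4).

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The union of a directed family of fewer than $\mu$ conditions in $\dP_i$ is a condition.
\item If $k<i$, $p\in\dP_i$, and $r\in\dP_k$ extends $p\uhr k$, then $r\cup p\in\dP_i$. Thus $\dP_k$ is a complete suborder of $\dP_i$.
\item If $i<\kappa^+$, $N\prec\cH_i$ is a model and $p\in\dP_i\cap N$, then $p\cup((N\cap i)\times\{N\})\in\dP_i$.
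\item If $p\in\dP_i$, $k<i$, $\alpha\in\kappa\smallsetminus\dom(l^p_k)$, and $c<\mu$ is not a value of $l^p_k$, then $p\cup\{(k,\alpha,c)\}\in\dP_i$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cc}
Every $\dP_i$ is $\kappa^+$-cc. If $i<\kappa^+$ and $M\prec\cH_i$ is a model, then every antichain contained in $\dP_i\cap M$ has size at most $\delta_M$.
\end{lemma}

\begin{proof}
Let $i<\kappa^+$. Given $p\in\dP_i$, enumerate its models as $\langle N_\xi:\xi<\eta\rangle$, and let $a$ be the set of coordinates of its pairs. The \emph{type} of $p$ consists of its set of triples, the set $\{(k,\xi):(k,N_\xi)\in p\}$, and the isomorphism type of the structure
\[
\Bigl(\bigcup_{\xi<\eta}N_\xi,\ \in,\ \phi,\ \langle N_\xi:\xi<\eta\rangle,\ \langle\dP_k,k:k\in a\rangle\Bigr).
\]
There are at most $\kappa$ types. Since $|M\cap i|\le\delta_M$ and $\delta_M$ is inaccessible, at most $\delta_M$ types occur in $\dP_i\cap M$. So it is enough to see that $p\cup p'$ is a condition whenever $p$ and $p'$ have the same type.

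Only (S3) needs comment. Let $\sigma$ be the isomorphism between the two structures. If $N\in\cN^p_k$ and $N'\in\cN^{p'}_k$ have the same height, then $\pi_{N,N'}=\pi_{\sigma[N],N'}\circ(\sigma\uhr N)$ maps $\cN^p_k\cap N$ onto $\cN^{p'}_k\cap N'$. If $K\in\cN^{p'}_k\cap N$, we can choose such an $N'$ with $K\in N'$. Then $\pi_{N',N}$ fixes $K$, and so $K\in\cN^p_k$. These two observations, and their versions with $p$ and $p'$ exchanged, give (S3).

Now let $\langle p_\zeta:\zeta<\kappa^+\rangle$ be a sequence in $\dP_{\kappa^+}$. By Fodor's lemma there is $i<\kappa^+$ such that $p_\zeta\uhr\zeta\in\dP_i$ for stationarily many $\zeta>i$ of cofinality $\kappa$. Among these choose $\zeta<\zeta'$ such that $p_\zeta\in\dP_{\zeta'}$ and $p_\zeta\uhr\zeta$, $p_{\zeta'}\uhr\zeta'$ have the same type. Two applications of Lemma \ref{lem:basic}(2) show that $p_\zeta$ and $p_{\zeta'}$ are compatible.
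\end{proof}

\section{Properness of the Iteration}\label{sec:proper}

This section is devoted to the following statement.

\begin{proposition}\label{prop:proper}
Let $i<\kappa^+$, and let $M\prec\cH_i$ be a model which is $i$-active in $q\in\dP_i$. If $A\in M$ is a subset of $\dP_i$ and $q$ is compatible with a member of $A$, then $q$ is compatible with a member of $A\cap M$.
\end{proposition}

We argue by induction on $i$, the case $i=0$ being trivial. Fix $i^*>0$ and assume the proposition for all smaller indices and all models. Fix a model $M\prec\cH_{i^*}$ and let $\delta=\delta_M$. For $i\in M$ with $i\le i^*$, put
\[
\bP_i=\dP_i\cap M,\qquad \dQ_i=\{q\in\dP_i:M\text{ is $i$-active in }q\}.
\]
Two compatible members of $\bP_i$ have a common extension in $\bP_i$. For $q\in\dQ_i$, the set $q\cap M$ has size less than $\delta$ and so belongs to $M$. We let
\[
s(q)=\{k\in M\cap i:\dom(l^q_k)\not\subseteq\delta\}.
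\]

\begin{lemma}\label{lem:reduction}
For $k\in M\cap i^*$ and $q\in\dQ_k$, there is $r_k(q)\in\bP_k$ which includes $q\cap M$ and all of whose extensions in $\bP_k$ are compatible with $q$.
\end{lemma}

\begin{proof}
Suppose not. Let $A_0$ be a maximal antichain among those members of $\bP_k$ which include $q\cap M$ and are incompatible with $q$. Then every member of $\bP_k$ which includes $q\cap M$ is compatible with a member of $A_0$. By Lemma \ref{lem:cc}, $A_0=A\cap M$ for some $A\in M$. By elementarity, $A\subseteq\dP_k$, and every member of $\dP_k$ which includes $q\cap M$ is compatible with a member of $A$. This applies to $q$. By the induction hypothesis, $q$ is compatible with a member of $A_0$, a contradiction.
\end{proof}

For $\alpha<\beta<\kappa$, let $[\alpha]_{k,\beta}$ be the $\dP_k$-name for the set
\[
\{\alpha'<\beta:\dot f_k(\alpha',\beta)=\dot f_k(\alpha,\beta)\}.
\]
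This set has size less than $\mu$, so it is forced to lie in $V$. Call $q$ \emph{decided} if $q\uhr k$ decides the value of $[\alpha]_{k,\beta}$ for all $k$ and all $\alpha<\beta$ in $\dom(l^q_k)$. By Lemma \ref{lem:basic}(1) and (2), we can meet all the requirements arising from a given condition and then repeat this $\omega$ times. So the decided conditions are dense.

It therefore suffices to fix $A^*\in M$ with $A^*\subseteq\dP_{i^*}$, and a decided $q^*\in\dQ_{i^*}$ which extends a member of $A^*$, and to show that $q^*$ is compatible with a member of $A^*\cap M$.

Let $\Theta$ be a large regular cardinal. Choose a continuous increasing chain $\langle X_\gamma:\gamma<\delta\rangle$ of elementary submodels of $H(\Theta)$, each of size less than $\delta$, such that $\mu\cup\gamma\subseteq X_\gamma$ and ${}^{<\mu}X_\gamma\subseteq X_{\gamma+1}$. We require $X_0$ to contain $\mu$, $\phi$, the iteration, $M$, $q^*$ and $\langle r_k:k\in M\cap i^*\rangle$. Each $X_\gamma\cap M$ is an element of $M$, so there is a function $Z\in M$ with $Z(\gamma)=X_\gamma\cap M$ for all $\gamma<\delta$.

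Call a model $N$ \emph{aligned} if $Z\in N\in M$, and in that case write $X_N=X_{\delta_N}$. An aligned model has the following properties.
\begin{enumerate}
\item[(A1)] $X_N\cap M\subseteq N$, and $X_N$ is closed under sequences of length less than $\mu$.
\item[(A2)] Each $a\in X_N$ of size less than $\mu$ is a subset of $X_N$, and is disjoint from $[\delta_N,\delta)$.
\item[(A3)] If $A\in X_N\cap M$, then $A\cap N\subseteq X_N$.
\end{enumerate}
Indeed, (A1) holds because $Z(\gamma)\subseteq N$ for all $\gamma<\delta_N$ and $\delta_N$ is regular. It gives $X_N\cap\delta=\delta_N$ and hence (A2). For (A3), assuming $A\ne\emptyset$, take a surjection $e\colon\kappa\to A$ in $X_N\cap M$. Then $e\in N$, so $A\cap N=e[\delta_N]\subseteq X_N$.

The next definition describes a condition inside $M$ and a condition outside $M$ which have been reconciled below $\gamma$.

\begin{definition}
Let $i\in M$, $i\le i^*$ and $\gamma\le\delta$. An \emph{$(i,\gamma)$-state} is a pair $(p,q)\in\bP_i\times\dQ_i$ with the following properties.
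\begin{enumerate}
\item[(T1)] $q\cap M\subseteq p$.
\item[(T2)] $q\in X_N$ for every aligned $N$ with $\delta_N\ge\gamma$.
\item[(T3)] For each $k\in s(q)$, the set $\cN^p_k$ contains an aligned model of height at most $\gamma$.
\item[(T4)] Suppose that $k\in s(q)$ and $l=l^p_k\cup l^q_k$. Let $\alpha<\beta$ be in $\dom(l)\smallsetminus[\gamma,\delta)$, with $\beta\ge\delta$ and $l(\alpha)=l(\beta)$. Then $q\uhr k$ forces that $[\alpha]_{k,\beta}\smallsetminus\{\alpha\}$ is disjoint from $[\gamma,\delta)$ and from $l^{-1}\{l(\beta)\}$.
\end{enumerate}
We call $\gamma$ the \emph{level}. A pair $(p',q')$ \emph{extends} $(p,q)$ if $p\subseteq p'$ and $q\subseteq q'$.
\end{definition}

Note that the set $l$ in (T4) is a function, by (T1).

\begin{lemma}\label{lem:states}
\begin{enumerate}
\item Let $0<\eta<\mu$, and let $(p_\xi,q_\xi)$ be an $(i_\xi,\gamma_\xi)$-state for $\xi<\eta$. If later states extend earlier ones, and the $i_\xi$ and $\gamma_\xi$ are nondecreasing, then $(\bigcup p_\xi,\bigcup q_\xi)$ is a $(\sup i_\xi,\sup\gamma_\xi)$-state.
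\item If $(p,q)$ is an $(i,\gamma)$-state, $\gamma\le\gamma'\le\delta$, and no $\dom(l^p_k)$ meets $[\gamma,\gamma')$, then $(p,q)$ is an $(i,\gamma')$-state.
\item Let $N$ be aligned and $i$-active in $p\in\bP_i$, and let $q\in\dQ_i\cap X_N$ be decided. If $q\cap M\subseteq p$ and every triple in $p\cap X_N$ belongs to $q$, then $(p,q)$ is an $(i,\delta_N)$-state.
\item If $(p,q)$ is an $(i,\delta)$-state, then $p$ and $q$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Properties (T1)--(T3) follow from the closure of $M$ and of the $X_N$. An instance of (T4) for the union asks that a particular $\alpha'$ be forced out of a particular $[\alpha]_{k,\beta}$. The same demand is an instance of (T4) for $(p_\xi,q_\xi)$, for all large $\xi$.

(2) By (T1), the set $\dom(l)\smallsetminus[\gamma,\delta)$ in (T4) does not change when $\gamma$ is replaced by $\gamma'$. The requirements only become weaker.

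(3) By (A1) and (A2), $s(q)\subseteq X_N\cap M\subseteq N$, which gives (T3). For $k\in s(q)$, every triple $(k,\alpha,c)\in p$ with $\alpha<\delta_N$ lies in $X_N$, hence in $q$. So $\dom(l)\smallsetminus[\delta_N,\delta)\subseteq\dom(l^q_k)$. For $\alpha,\beta$ as in (T4), the condition $q\uhr k$ decides $[\alpha]_{k,\beta}$, and the value lies in $X_N$. By (A2), this value misses $[\delta_N,\delta)$. The rest of (T4) holds because $q\uhr k$ forces that $l^q_k$ is good.

(4) Let $r$ consist of $p\cup q$ and all pairs $(k,\pi_{M,M'}(K))$, where $(k,K)\in p$, $(k,M')\in q$ and $\delta_{M'}=\delta$. Fewer than $\mu$ models occur in $r$. At coordinates outside $M$ it agrees with $q$. We check the clauses of Definition \ref{def:iteration} at $k\in M\cap i$.

Clause (1) is Lemma \ref{lem:symmetric}. For (2), let $k'\in\pi_{M,M'}(K)\cap k$, with $K,M'$ as above. By Lemma \ref{lem:models}(2), $k'\in M\cap M'$ is fixed by $\pi_{M,M'}$, so $k'\in K$. Hence $(k',K)\in p$ and $(k',M')\in q$, as needed. For (3), two ordinals below $\delta$ are handled by $p$, two ordinals not below $\delta$ are handled by $q$, and the remaining pairs are separated by $M$. For (4), we know by induction that $r\uhr k$ is a condition, and it extends $p\uhr k$ and $q\uhr k$. Three ordinals $\alpha<\alpha'<\beta$ with the same value are handled by $p$ if $\beta<\delta$, and by (T4) otherwise.
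\end{proof}

\begin{lemma}\label{lem:raise}
Let $k\in M\cap i^*$, let $p\in\bP_k$ and $q\in\dQ_k$ be compatible, and let $D\subseteq\dP_k$ be dense open. Suppose that $N\prec\cH_k$ is aligned and $k$-active in $p$, and that $k,q,D\in X_N$. Then $(p,q)$ extends to a $(k,\delta_N)$-state $(p',q')$ with $q'\in D$.
\end{lemma}

\begin{proof}
We build descending sequences of conditions $p_n\in\bP_k$ and $q_n\in\dQ_k\cap X_N$, starting from $p$ and $q$, such that $p_n$ and $q_n$ are compatible.

Let $t$ be the set of triples in $p_n\cap X_N$, so $t\in X_N$. Let $Y\in X_N$ be the set of decided members of $D$ which include $q_n\cup t$. Choose in $X_N$ a maximal antichain $A_0$ of
\[
\{u\in\bP_k:u\le r_k(y)\text{ for some }y\in Y\}.
\]
By Lemma \ref{lem:cc} there is $A\in X_N\cap M$ with $A\cap M=A_0$. Then $A\subseteq\dP_k$, and $A\in N$ by (A1).

Some $y\in Y$ extends $p_n$, and $r_k(y)\supseteq y\cap M\supseteq p_n$. Hence $p_n$ is compatible with a member of $A$. By the induction hypothesis, applied to $k$ and $N$, it is compatible with some $u\in A\cap N$. By (A3), $u\in A_0\cap X_N$. Choose $q_{n+1}\in Y\cap X_N$ with $u\le r_k(q_{n+1})$, and let $p_{n+1}\in\bP_k$ extend $p_n$ and $u$. By Lemma \ref{lem:reduction}, $p_{n+1}$ includes $q_{n+1}\cap M$ and is compatible with $q_{n+1}$.

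Lemma \ref{lem:states}(3) now applies to $p'=\bigcup_np_n$ and $q'=\bigcup_nq_n$.
\end{proof}

\begin{lemma}\label{lem:compatible}
If $(p,q)$ is an $(i,\gamma)$-state, then $p$ and $q$ are compatible.
\end{lemma}

\begin{proof}
We use induction on $i$. The main point is that the level can always be increased.

\begin{claim}
If $\gamma<\delta$, then every $(i,\gamma)$-state $(p,q)$ extends to an $(i,\gamma')$-state for some $\gamma'>\gamma$.
\end{claim}

\begin{proof}
If $s(q)=\emptyset$, take $\gamma'=\gamma+1$. Suppose otherwise. By Lemmas \ref{lem:models}(1) and \ref{lem:basic}(3) and the elementarity of $M$, we may add to $p$ one model from $M$, and so assume that $\cN^p_k$ has a member of height above $\gamma$ for each $k\in s(q)$. Let $\gamma_k$ be the least such height. By Definition \ref{def:iteration}(3),
\begin{equation}\label{eq:injective}
l^p_k\text{ is injective on }[\gamma,\gamma_k).
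\end{equation}
By (T3) and (S2), there is an aligned $N_k\in\cN^p_k$ of height $\gamma_k$. By (T2), $s(q)\subseteq X_{N_k}\cap M\subseteq N_k$. So for $k'<k$ in $s(q)$ we have $N_k\in\cN^p_{k'}$, and hence $\gamma_{k'}\le\gamma_k$. For $k\in s(q)\cup\{i\}$, put
\[
\gamma_{<k}=\sup\bigl(\{\gamma\}\cup\{\gamma_{k'}:k'\in s(q)\cap k\}\bigr).
\]
By recursion on $k\in s(q)\cup\{i\}$, we construct $(k,\gamma_{<k})$-states $(p^k,q^k)$, each extending $(p\uhr k,q\uhr k)$ and all the earlier ones. The state $(p^i,q^i)$ will prove the claim.

We use the following observation. Suppose that $k'\le k$, $\gamma'\ge\gamma$, and $(p',q')$ is a $(k',\gamma')$-state extending $(p\uhr k',q\uhr k')$. Then its \emph{prolongation to $k$},
\[
\bigl(p'\cup(p\uhr k),\ q'\cup(q\uhr k)\bigr),
\]
satisfies all the requirements of a $(k,\gamma')$-state, except possibly (T4) at coordinates in $s(q)\cap[k',k)$. Here we use Lemma \ref{lem:basic}(2). For (T2), note that $q\in X_N$ implies $q\uhr k\in X_N$ for $k\in s(q)\cup\{i\}$.

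For $k=\min s(q)$, take $(p\uhr k,q\uhr k)$. If $s(q)\cap k$ is nonempty and has no maximum, take the union of the earlier states, using Lemma \ref{lem:states}(1), and prolong it to $k$.

Finally, suppose that $(p^k,q^k)$ is given, with $k\in s(q)$, and let $k^\dagger$ be the next element of $s(q)\cup\{i\}$. Since $k<i$, the conditions $p^k$ and $q^k$ are compatible. Since $\gamma_{<k}\le\gamma_k$, we have $q^k\in X_{N_k}$. Let $D$ be the set of conditions in $\dP_k$ which decide $[\alpha]_{k,\beta}$ for all $\alpha\in\dom(l^p_k)\cap\gamma_k$ and $\beta\in\dom(l^q_k)\smallsetminus\delta$. This set is dense open and belongs to $X_{N_k}$. By Lemma \ref{lem:raise}, $(p^k,q^k)$ extends to a $(k,\gamma_k)$-state $(p',q')$ with $q'\in D$. Let $(p^{k^\dagger},q^{k^\dagger})$ be its prolongation to $k^\dagger$.

It remains to check (T4) at the coordinate $k$, for the level $\gamma_{<k^\dagger}=\gamma_k$. The function $l=l^p_k\cup l^q_k$ has not changed. Let $\alpha<\beta$ be as in (T4). If $\alpha\notin[\gamma,\delta)$, then (T4) for $(p,q)$ gives what we need. So let $\alpha\in[\gamma,\gamma_k)$. As $q'\in D\cap X_{N_k}$, property (A2) shows that $q'$ forces $[\alpha]_{k,\beta}$ to miss $[\gamma_k,\delta)$. Now let $\alpha'\in\beta\smallsetminus[\gamma_k,\delta)$ be different from $\alpha$, with $l(\alpha')=l(\beta)$. By \eqref{eq:injective}, $\alpha'\notin[\gamma,\delta)$. By (T4) for $(p,q)$, the condition $q\uhr k$ forces $[\alpha']_{k,\beta}$ to miss $[\gamma,\delta)$, an interval which contains $\alpha$. Thus it forces $\alpha'\notin[\alpha]_{k,\beta}$.
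\end{proof}

We now show, by induction on $\gamma^*\le\delta$, that every $(i,\gamma)$-state extends to an $(i,\gamma')$-state with $\gamma'\ge\max\{\gamma,\gamma^*\}$. The successor step follows from the claim. If $\gamma^*$ is a limit of cofinality less than $\mu$, apply the induction hypothesis along a cofinal sequence, taking unions at limit steps and at the end.

Suppose that $\cf(\gamma^*)\ge\mu$. For any condition $p$, the set $\gamma^*\cap\bigcup_k\dom(l^p_k)$ is bounded in $\gamma^*$. So we can choose successive extensions $(p_n,q_n)$, of nondecreasing levels $\gamma_n$, such that
\[
\gamma^*\cap\bigcup_k\dom(l^{p_n}_k)\subseteq\gamma_{n+1}.
\]
Their union is a state of level $\sup_n\gamma_n$. If this is below $\gamma^*$, then the union is also a state of level $\gamma^*$, by Lemma \ref{lem:states}(2).

Taking $\gamma^*=\delta$ and applying Lemma \ref{lem:states}(4) proves the lemma.
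\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proper}]
The sets $A^*$, $Z$ and $b=q^*\cap M$ belong to $M$. The structure $\cH_{i^*}$ satisfies that there are $p\in\dP_{i^*}$ and $N\in\cN^p_0$ such that $p$ extends a member of $A^*$, $N$ is $i^*$-active in $p$, $Z\in N$ and $p\cap N=b$. Indeed, $q^*$ and $M$ are witnesses. Choose witnesses $p,N$ in $M$.

Then $N$ is aligned, $q^*\in X_N$, and $p\cap X_N\subseteq p\cap N\subseteq q^*$. By Lemma \ref{lem:states}(3), $(p,q^*)$ is a state. By Lemma \ref{lem:compatible}, $q^*$ is compatible with $p$. By elementarity, $p$ extends a member of $A^*\cap M$.
\end{proof}

\section{Radin Forcing with Collapses}\label{sec:radin}

The forcing of this section is Radin's \cite{Ra}, with interleaved posets in the manner of Foreman and Woodin \cite{FW} and Cummings \cite{Cu}. As in \cite{FW,CDM}, the interleaved conditions are guided by a single condition in the target of a supercompact embedding. Lemma \ref{lem:capture} is a form of the capturing lemma of \cite{CDM}, and Lemmas \ref{lem:prikry} and \ref{lem:regular} adapt standard arguments \cite{Gi}. We give the proofs, since we need a precise description of the new functions.

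For $\nu$ inaccessible and $\gamma<\nu$ an infinite cardinal, let $\dC(\gamma,\nu)=\Coll(\gamma^{+3},{<}\nu)$. This poset is $\gamma^{+3}$-closed and $\nu$-cc.

By recursion on $\nu$ we define the \emph{measure sequences on $\nu$}. They have the form $w=(\nu,\langle U_\tau:\tau<\ell\rangle)$, and we write $\kappa_w=\nu$ and $\ell_w=\ell$. Let
\[
Y_\nu=\{(v,c):v\text{ is a measure sequence},\ \kappa_v<\nu,\ \ell_v<\kappa_v^+,\ c\in\dC(\kappa_v,\nu)\}.
\]
For $x=(v,c)$ put $\kappa_x=\kappa_v$. A set $A$ is \emph{$w$-large} if $A\cap Y_\nu\in U_\tau$ for all $\tau<\ell$, and \emph{$w$-positive} if $A\cap Y_\nu\in U_\tau$ for some $\tau<\ell$. The \emph{diagonal intersection} of sets $A_z\subseteq Y_\nu$, indexed by members $z$ of $V_\nu$, is the set of $x\in Y_\nu$ which lie in $A_z$ for every index $z\in V_{\kappa_x}$.

\begin{definition}
We call $w=(\nu,\langle U_\tau:\tau<\ell\rangle)$ a \emph{measure sequence} if the following hold.
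\begin{enumerate}
\item[(M1)] $\nu$ is inaccessible, $2^\nu=\nu^{++}$, $\RR(\nu)$ holds, and $\ell\le\nu^+$.
\item[(M2)] Each $U_\tau$ is an ultrafilter on $Y_\nu$ which contains $\{x:\kappa_x>\xi\}$ for all $\xi<\nu$ and is closed under diagonal intersections.
\item[(M3)] If $D\subseteq Y_\nu$ and $\{c:(v,c)\in D\}$ is dense open in $\dC(\kappa_v,\nu)$ for each $v$ occurring in $Y_\nu$, then $D$ is $w$-large.
\item[(M4)] For $\tau<\ell$ and $A\subseteq Y_\nu$, we have $A\in U_\sigma$ for all $\sigma<\tau$ if and only if $\{(v,c):A\text{ is $v$-large}\}\in U_\tau$.
\end{enumerate}
\end{definition}

By (M2), each $U_\tau$ is $\nu$-complete, and its image $\bar U_\tau$ under $x\mapsto\kappa_x$ is a normal measure on $\nu$. Applying (M4) to complements, we get
\begin{equation}\label{eq:positive}
\text{if }E\in U_\tau\text{ and }\tau<\sigma<\ell,\text{ then }\{(v,c):E\text{ is $v$-positive}\}\in U_\sigma.
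\end{equation}

\begin{lemma}\label{lem:existence}
If $\mu$ is supercompact, $2^\mu=\mu^{++}$ and $\RR(\mu)$ holds, then there is a measure sequence $w$ on $\mu$ with $\ell_w=\mu^+$.
\end{lemma}

\begin{proof}
Let $j\colon V\to W$ witness that $\mu$ is $\mu^{++}$-supercompact. Suppose that $\tau<\mu^+$ and that $w_\tau=(\mu,\langle U_\sigma:\sigma<\tau\rangle)$ is a measure sequence. Since $H(\mu^{+3})\subseteq W$, it is also a measure sequence in $W$. For each $D$ as in (M3), the set $\{c:(w_\tau,c)\in j(D)\}$ is dense open in $\dC(\mu,j(\mu))^W$. There are at most $\mu^{++}$ such sets, so some $c_\tau$ lies in all of them. Let
\[
U_\tau=\{A\subseteq Y_\mu:(w_\tau,c_\tau)\in j(A)\}.
\]
Then (M3) holds by the choice of $c_\tau$. Properties (M2) and (M4) hold because $j$ fixes $V_\mu$ pointwise and $j(A)\cap V_\mu=A$ for $A\subseteq V_\mu$.
\end{proof}

Let $w$ be a measure sequence on $\nu$. A set $A\subseteq Y_\nu$ is \emph{downward closed} if $(v,c)\in A$ and $c'\le c$ in $\dC(\kappa_v,\nu)$ imply $(v,c')\in A$. A \emph{$w$-constraint} is a downward closed $w$-large set $A\subseteq Y_\nu$ which is $v$-large for every $(v,c)\in A$. In that case $A\cap V_{\kappa_v}$ is a $v$-constraint for each $(v,c)\in A$. Constraints are closed under finite intersections and under passing to $\{x\in A:\kappa_x>\xi\}$ for $\xi<\nu$.

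Every downward closed $w$-large set $A_0\subseteq Y_\nu$ includes a constraint. To see this, let $A_{n+1}=\{(v,c)\in A_n:A_n\text{ is $v$-large}\}$, which is $w$-large by (M4), and take $\bigcap_nA_n$.

\begin{definition}
A \emph{stem} below $\nu$ is a sequence
\[
s=\langle c_0,(v_1,B_1,c_1),\dots,(v_n,B_n,c_n)\rangle,\qquad n<\omega,
\]
with the following properties. For $1\le m\le n$, we have $(v_m,c_m)\in Y_\nu$, and $B_m$ is a $v_m$-constraint. The cardinals $\kappa_0=\omega$, $\kappa_m=\kappa_{v_m}$ and $\kappa_{n+1}=\nu$ are strictly increasing, and $c_m\in\dC(\kappa_m,\kappa_{m+1})$ for all $m\le n$. We call the triples the \emph{entries} of $s$, and put $\max s=\kappa_n$.

A condition in $\dR_w$ is a pair $(s,A)$, where $s$ is a stem below $\nu$ and $A$ is a $w$-constraint. With $s$ as above and $B_{n+1}=A$, we let $(t,A')\le(s,A)$ if
\begin{enumerate}
\item $A'\subseteq A$, and the first term of $t$ extends $c_0$;
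\item for $1\le m\le n$, $t$ has an entry $(v_m,B,c)$ with $B\subseteq B_m$ and $c\le c_m$;
\item every other entry $(v,B,c)$ of $t$ satisfies $(v,c)\in B_m$ and $B\subseteq B_m$, where $m$ is least with $\kappa_v<\kappa_m$.
\end{enumerate}
\end{definition}

Thus a condition can be extended by taking $(v,c)$ from some $B_m$, with $\kappa_v$ above the rank of the preceding part of the stem, and inserting the entry $(v,B_m\cap V_{\kappa_v},c)$. Conditions with the same stem are compatible, so $\dR_w$ is $\nu^+$-cc. Its size is at most $\nu^{++}$.

Let $G$ be $\dR_w$-generic, and let $C$ be the set of $\kappa_v$ such that $v$ occurs in the stem of a member of $G$. Below a condition whose stem begins with $s\cat(v,B,c)$, the poset is a product, one factor of which is $\dR_v$ below $(s,B)$. So $G$ induces an $\dR_v$-generic filter $G_v$ for each such $v$, and the set associated with $G_v$ is $C\cap\kappa_v$. We put $G_w=G$.

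The set $C$ is closed in $\nu$: if $\xi<\nu$ is not named in a stem, we can remove from the next constraint all $x$ with $\kappa_x\le\xi$. If $\ell_w>0$, then $C$ is unbounded in $\nu$, and by density
\begin{equation}\label{eq:tail}
C\smallsetminus T\text{ is bounded in $\nu$ for every }T\in\bigcap_{\tau<\ell_w}\bar U_\tau.
\end{equation}
If $\ell_w=0$, then some member of $G$ has the form $(s,\emptyset)$. In that case $V[G]$ is an extension of $V$ by $\dC(\omega,\nu)$ if $C=\emptyset$, and otherwise an extension of $V[G_v]$ by $\dC(\kappa_v,\nu)^V$, where $\kappa_v=\max C$.

For the rest of this section, assume that $\ell_w>0$. A stem $t$ \emph{refines} $s$ if $\max t=\max s$ and $(t,A)\le(s,A)$; this does not depend on the constraint $A$. A set $S$ of stems is \emph{open} if it is closed under refinement. For open $S$, define
\begin{align*}
E(S,s)&=\{(v,c)\in Y_\nu:s\cat(v,B,c)\in S\text{ for some }B\},\\
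S'&=\{s:E(S,s)\text{ is $w$-positive}\}.
\end{align*}
Then $E(S,s)$ is downward closed and $S'$ is open. For a sentence $\varphi$ of the forcing language, let $S(\varphi)$ be the open set of stems $s$ such that $(s,A)\Vdash\varphi$ for some $A$.

\begin{lemma}\label{lem:capture}
Let $S_z$ be open sets of stems, indexed by members $z$ of $V_\nu$. There is a constraint $A$ such that $s\in S_z'$ whenever $(v,c)\in A$, $z\in V_{\kappa_v}$ and $s\cat(v,B,c)\in S_z$.
\end{lemma}

\begin{proof}
Suppose that $s\notin S'_z$, and let $E=E(S_z,s)$. Let $A_{s,z}$ be the downward closed set of $(v,c)\in Y_\nu$ such that $(v,c')\notin E$ for all $c'\le c$. By (M3), $E\cup A_{s,z}$ is $w$-large. As $E$ is not $w$-positive, $A_{s,z}$ is $w$-large. Any constraint included in the diagonal intersection of the $A_{s,z}$ is as required.
\end{proof}

\begin{lemma}\label{lem:prikry}
$S(\varphi)'\subseteq S(\varphi)$ for every sentence $\varphi$.
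\end{lemma}

\begin{proof}
Suppose that $E=E(S(\varphi),s)\in U_\tau$. For $x=(v,c)\in E$, choose a condition
\[
p_x=(s\cat(v,B_x,c),A_x)
\]
which forces $\varphi$. Let $B=\{z:\{x\in E:z\in B_x\}\in U_\tau\}$. By (M2), we may shrink $E$ within $U_\tau$ so that $B_x=B\cap V_{\kappa_x}$ for all $x\in E$. Then $B$ is downward closed, and by (M4) it lies in $U_\sigma$ for all $\sigma<\tau$. Let $E^\downarrow$ be the downward closure of $E$, and let $R=\{(v,c):E\text{ is $v$-positive}\}$. By \eqref{eq:positive}, the set $B\cup E^\downarrow\cup R$ is $w$-large. Choose a constraint $A$ included in it and in the diagonal intersection of the $A_x$. We show that every extension of $(s,A)$ is compatible with some $p_x$, so that $(s,A)\Vdash\varphi$.

An extension of $(s,A)$ has the form
\[
\bigl(t\cat(v_1,B_1,c_1)\cat\cdots\cat(v_n,B_n,c_n),A'\bigr),
\]
where $t$ refines $s$ and each $(v_k,c_k)$ is in $A$. After extending once more, we may assume that for some $m$ we have $(v_m,c_m)\in E^\downarrow$ and $(v_k,c_k)\in B$ for all $k<m$. Indeed, if all the pairs lie in $B$, append a member of $E\cap A'$. If the first pair $(v_k,c_k)$ outside $B$ is not in $E^\downarrow$, then it is in $R$, and we insert a member of $E\cap B_k$ just before it.

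Choose $x=(v_m,c)\in E$ with $c_m\le c$. For $k<m$ we have $(v_k,c_k)\in B_x$. For $k>m$ we have $x\in V_{\kappa_{v_k}}$, and hence $(v_k,c_k)\in A_x$. We may therefore intersect $B_1,\dots,B_m$ with $B_x$, and $B_{m+1},\dots,B_n,A'$ with $A_x$. The result is a condition extending $p_x$.
\end{proof}

These two lemmas show that a value of a new function is determined by a stem which does not reach above the argument and the value.

\begin{lemma}\label{lem:local}
Let $\dot g$ name a function from $\nu$ to $\nu$, and put $S_{\alpha,\xi}=S(\dot g(\alpha)=\xi)$. Let $G$ be generic and $g=\dot g^G$. There are arbitrarily large $\eta\in C$ such that for every $\alpha<\nu$, some $(s,A)\in G$ satisfies
\[
s\in S_{\alpha,g(\alpha)}\qquad\text{and}\qquad\eta\le\max s\le\max\{\eta,\alpha,g(\alpha)\}.
\]
\end{lemma}

\begin{proof}
Let $A^*$ be given by Lemma \ref{lem:capture} for the sets $S_{\alpha,\xi}$. Choose $(s_0,A_0)\in G$ with $A_0\subseteq A^*$ and $\eta=\max s_0$ as large as desired. Given $\alpha$, let $\xi=g(\alpha)$. Take $(s,A)\le(s_0,A_0)$ in $G$ with $s\in S_{\alpha,\xi}$ and $s$ as short as possible.

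Suppose that $\max s$ exceeds $\eta$, $\alpha$ and $\xi$. Then $s=t\cat(v,B,c)$ with $(v,c)\in A_0$, so $t\in S'_{\alpha,\xi}\subseteq S_{\alpha,\xi}$. Also $(s,A)\le(t,A_0)\le(s_0,A_0)$, so $(t,A_0)\in G$. This contradicts the choice of $s$.
\end{proof}

The next statement is the property of $\dR_w$ which is relevant to colorings.

\begin{lemma}\label{lem:cover}
For every name $\dot g$ for a function from $\nu$ to $\nu$, there is a club $D\subseteq\nu$ in $V$ such that the following is forced: for all sufficiently large $\gamma\in D$, if $\alpha<\gamma\le\dot g(\alpha)$, then $C$ meets the interval $[\gamma,\dot g(\alpha)]$.
\end{lemma}

\begin{proof}
Fix $\zeta<\nu$, and consider the ordinals $\xi$ such that $s\in S_{\alpha,\xi}$ for some $\alpha\le\zeta$ and some stem $s$ with $\max s\le\zeta$. There are fewer than $\nu$ choices for $\alpha$ and for $s$ without its last collapse condition. Once these are fixed, different values of $\xi$ require incompatible last collapse conditions. By the $\nu$-cc of the collapses, all these $\xi$ lie below some $h(\zeta)<\nu$. Let $D$ be the club of closure points of $h$.

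In a generic extension, let $\eta$ be as in Lemma \ref{lem:local}. Suppose that $\gamma\in D$ is above $\eta$ and that $\alpha<\gamma\le g(\alpha)$. The lemma gives $(s,A)\in G$ with $s\in S_{\alpha,g(\alpha)}$ and $\max s\le g(\alpha)$. If $\max s<\gamma$, then $g(\alpha)<\gamma$ by the choice of $h$. So $\max s\in C\cap[\gamma,g(\alpha)]$.
\end{proof}

It remains to compute the cardinals of the extension. In the next lemma, successors are those of $V$.

\begin{lemma}\label{lem:cardinals}
Let $G$ be $\dR_w$-generic.
\begin{enumerate}
\item If $v$ occurs in $G$, then every subset of $\kappa_v^{++}$ in $V[G]$ belongs to $V[G_v]$. In $V[G]$, the ordinals $\kappa_v^+$ and $\kappa_v^{++}$ are cardinals and $2^{\kappa_v}=\kappa_v^{++}$.
\item The uncountable limit cardinals of $V[G]$ which are at most $\nu$ are exactly the limit points of $C$. They are strong limits.
\end{enumerate}
\end{lemma}

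\begin{proof}
We first show that every bounded $a\subseteq\nu$ in $V[G]$ belongs to $V[G_u]$ for all $u$ occurring in $G$ with $\kappa_u$ large enough. Apply Lemma \ref{lem:local} to the characteristic function $g$ of $a$, with $\eta>\sup a$, and let $\kappa_u>\eta$. Let $\Sigma\in V[G_u]$ be the set of stems $s$ with $\max s=\eta$ which are initial segments of stems of members of $G_u$. Any two members of $\Sigma$ have a common refinement. If $(s,A)\in G$ and $\max s=\eta$, then $s$ has a refinement in $\Sigma$. So for $\alpha<\eta$, the value $g(\alpha)$ is the unique $\xi$ such that $\Sigma$ meets $S_{\alpha,\xi}$. Hence $a\in V[G_u]$.

(1) Let $a\subseteq\kappa_v^{++}$, and take the least $\kappa_u\in C\cup\{\nu\}$ with $\kappa_u\ge\kappa_v$ and $a\in V[G_u]$. Suppose that $\kappa_u>\kappa_v$. The previous paragraph, applied to $u$, shows that $\ell_u=0$. So $V[G_u]$ is an extension of $V[G_{u'}]$ by $\dC(\kappa_{u'},\kappa_u)^V$, where $\kappa_{u'}=\max(C\cap\kappa_u)\ge\kappa_v$. In $V$, this collapse is $\kappa_{u'}^{+3}$-closed and $\dR_{u'}$ is $\kappa_{u'}^+$-cc. By Easton's lemma, $a\in V[G_{u'}]$, a contradiction. The remaining assertions follow because $\dR_v$ is $\kappa_v^+$-cc and has size at most $(2^{\kappa_v})^V=\kappa_v^{++}$.

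(2) By (1), each limit point of $C$ is a strong limit cardinal. The collapses leave only finitely many cardinals between consecutive members of $C\cup\{\omega\}$, so there are no other uncountable limit cardinals up to $\nu$.
\end{proof}

\begin{lemma}\label{lem:regular}
If $\ell_w=\nu^+$, then $\nu$ is inaccessible after forcing with $\dR_w$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cardinals}, we only need regularity. Let $(s_0,A_0)$ be a condition, and let $\dot g$ name a function from $\lambda$ to $\nu$, where $\lambda<\nu$. For $\alpha<\lambda$, put
\[
S^0_\alpha=\bigcup_{\xi<\nu}S(\dot g(\alpha)=\xi),\qquad S^{n+1}_\alpha=(S^n_\alpha)'.
\]
For $s\in S^0_\alpha$, choose $A_{s,\alpha}$ such that $(s,A_{s,\alpha})$ decides $\dot g(\alpha)$. Let $A\subseteq A_0$ be a constraint as in Lemma \ref{lem:capture} for the sets $S^n_\alpha$. We may assume that $A$ is included in the diagonal intersection of the $A_{s,\alpha}$, and that $\kappa_x>\lambda$ for all $x\in A$.

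If $s\in S^0_\alpha$, then $(s,A)$ decides $\dot g(\alpha)$. Indeed, in any extension of $(s,A)$ the entries above $\max s$ come from $A_{s,\alpha}$, so by shrinking constraints we reach an extension of $(s,A_{s,\alpha})$. Moreover, every stem $s$ has a refinement in $\bigcup_nS^n_\alpha$. To find one, extend $(s,A)$ so as to decide $\dot g(\alpha)$, and use Lemma \ref{lem:capture} to remove the entries above $\max s$ one at a time.

There are only $\nu$ stems. So there is $\rho<\nu^+$ such that $E(S^n_\alpha,s)\in\bigcup_{\tau<\rho}U_\tau$ whenever $s\in S^{n+1}_\alpha$. By \eqref{eq:positive} and (M2) for $U_\rho$, there is $(v,c)\in A$ with $s_0\in V_{\kappa_v}$ such that for all $\alpha<\lambda$ and all stems $s\in V_{\kappa_v}$:
\begin{enumerate}
\item[(a)] $s$ has a refinement in $V_{\kappa_v}\cap\bigcup_nS^n_\alpha$;
\item[(b)] if $s\in S^{n+1}_\alpha$, then $E(S^n_\alpha,s)$ is $v$-positive.
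\end{enumerate}

Let $p=(s_0\cat(v,A\cap V_{\kappa_v},c),A)$. Consider $\alpha<\lambda$ and an extension $(s\cat(v,B,c')\cat t,A')$ of $p$. By (a), we may assume that $s\in S^n_\alpha$ for some $n$. By (b), we can lengthen $s$ by $n$ entries, taken from $B$ and with their constraints shrunk into $B$, to obtain a stem $s^*\in S^0_\alpha\cap V_{\kappa_v}$. The resulting condition extends $(s^*,A)$. Thus $p$ forces every value of $\dot g$ to be one of those decided by the conditions $(s^*,A)$ with $s^*\in V_{\kappa_v}$. There are at most $\kappa_v$ such values, so $p$ forces that $\dot g$ is bounded.
\end{proof}

\section{Rainbow Sets in the Radin Extension}\label{sec:transfer}

We can now prove the preservation theorem. Recall that $\RR(\nu)$ is part of the definition of a measure sequence on $\nu$.

\begin{theorem}\label{thm:transfer}
Let $w$ be a measure sequence on $\nu$ with $0<\ell_w<\nu^+$, and let $G$ be $\dR_w$-generic. In $V[G]$, if $\theta<\nu$ and $f\colon[\nu^+]^2\to\nu^+$ is $\theta$-bounded, then $\nu^+$ is the union of $\nu$ many $f$-rainbow sets.
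\end{theorem}

\begin{proof}
Both $\nu$ and $\nu^+$ remain cardinals in $V[G]$. We may assume that $\theta$ is infinite. By Lemma \ref{lem:good}, it is enough to find a function from $\nu^+$ to $\nu$ which is good for $f$. The ordinals below $\nu$ can be given values of their own, so we work on $I=[\nu,\nu^+)$.

In $V$, fix bijections $e_\beta\colon\beta\to\nu$ for $\beta\in I$. In $V[G]$, choose functions $g_\beta\colon\nu\to\nu$ such that for all $\alpha<\beta$,
\begin{equation}\label{eq:code}
\{g_\beta(\theta\cdot e_\beta(\alpha)+\zeta):\zeta<\theta\}=\{e_\beta(\alpha'):\alpha'<\beta,\ f(\alpha',\beta)=f(\alpha,\beta)\}.
\end{equation}
Fix in $V$ a sequence of names $\langle\dot g_\beta:\beta\in I\rangle$ for these functions.

Work in $V$, where $\nu$ is inaccessible. Using diagonal intersections, choose by recursion clubs $D_\beta\subseteq\nu$ for $\beta\in I$ with the following properties.
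\begin{enumerate}
\item[(i)] $D_\beta$ consists of cardinals above $\theta$ and satisfies Lemma \ref{lem:cover} for $\dot g_\beta$.
\item[(ii)] If $\beta'\in I\cap\beta$, then every sufficiently large $\gamma\in D_\beta$ belongs to $D_{\beta'}$ and satisfies $e_{\beta'}^{-1}[\gamma]=e_\beta^{-1}[\gamma]\cap\beta'$.
\end{enumerate}
For $\alpha<\beta$, round $e_\beta(\alpha)$ down to $D_\beta$ by setting
\[
d_\beta(\alpha)=\sup\bigl(D_\beta\cap(e_\beta(\alpha)+1)\bigr).
\]
The fibers of $d_\beta$ have size less than $\nu$. Apply $\RR(\nu)$ to the coloring which sends $\{\alpha,\beta\}$, for $\alpha<\beta\in I$, to a code for $(d_\beta(\alpha),\beta)$, and which gives the remaining pairs colors of their own. We get a partition of $I$ into at most $\nu$ pieces such that for each piece $A$,
\begin{equation}\label{eq:rainbow}
d_\beta\text{ is injective on }A\cap\beta\text{ for every }\beta\in A.
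\end{equation}

\begin{claim}
For each piece $A$ there is $\beta^*<\nu^+$ such that $d_\beta[A\cap[\beta^*,\beta)]\notin\bar U_\tau$ for all $\beta\in A\smallsetminus\beta^*$ and all $\tau<\ell_w$.
\end{claim}

\begin{proof}
For $\tau<\ell_w$, choose $\beta_\tau\in A$ with $d_{\beta_\tau}[A\cap\beta_\tau]\in\bar U_\tau$, if there is one. If there is none, then the conclusion holds for $\tau$ whatever $\beta^*$ is. As $\ell_w<\nu^+$, we can take $\beta^*<\nu^+$ above all the chosen $\beta_\tau$.

Suppose that $\beta_\tau$ is defined and $\beta\in A\smallsetminus\beta^*$. Let $\gamma<\gamma'$ be large consecutive members of $D_\beta$, and let $\alpha<\beta_\tau$ satisfy $d_{\beta_\tau}(\alpha)=\gamma$. Since $\gamma'\in D_{\beta_\tau}$, we have $\gamma\le e_{\beta_\tau}(\alpha)<\gamma'$. By (ii), $\gamma\le e_\beta(\alpha)<\gamma'$, that is, $d_\beta(\alpha)=\gamma$.

So $d_\beta[A\cap\beta_\tau]$ includes a tail of $D_\beta\cap d_{\beta_\tau}[A\cap\beta_\tau]$, and therefore lies in $\bar U_\tau$. By \eqref{eq:rainbow}, it is disjoint from $d_\beta[A\cap[\beta^*,\beta)]$.
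\end{proof}

Replace each piece $A$ by $A\smallsetminus\beta^*$ and the singletons from $A\cap\beta^*$. There are still at most $\nu$ pieces, and they satisfy \eqref{eq:rainbow}. By the claim and \eqref{eq:tail}, the set $C\cap d_\beta[A\cap\beta]$ is now bounded in $\nu$ whenever $A$ is a piece and $\beta\in A$.

Move to $V[G]$. For $\beta$ in the piece $A$, let $F(\beta)$ be the set of $\alpha\in A\cap\beta$ such that $f(\alpha,\beta)=f(\alpha',\beta)$ for some other $\alpha'\in A\cap\beta$.

\begin{claim}
$|F(\beta)|<\nu$.
\end{claim}

\begin{proof}
Choose $\eta<\nu$ so large that $C\cap d_\beta[A\cap\beta]\subseteq\eta$, that $C\smallsetminus\eta\subseteq D_\beta$, and that the conclusion of Lemma \ref{lem:cover} for $g_\beta$ holds at all $\gamma\in D_\beta\smallsetminus\eta$.

Suppose that $\alpha,\alpha'\in A\cap\beta$ are distinct and $f(\alpha,\beta)=f(\alpha',\beta)$. By \eqref{eq:rainbow}, we may assume that $d_\beta(\alpha)<\gamma$, where $\gamma=d_\beta(\alpha')$. Then $\gamma\in D_\beta$ and $e_\beta(\alpha)<\gamma\le e_\beta(\alpha')$. By \eqref{eq:code} and (i), $e_\beta(\alpha')=g_\beta(\xi)$ for some $\xi<\gamma$.

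If $\gamma\ge\eta$, it follows that $C$ meets $[\gamma,e_\beta(\alpha')]$. The only member of $D_\beta$ in this interval is $\gamma$, so $\gamma\in C\cap d_\beta[A\cap\beta]$, contrary to the choice of $\eta$. Hence $\gamma<\eta$. This shows that $d_\beta$ maps $F(\beta)$ injectively into $\eta$.
\end{proof}

By recursion on $\beta\in I$, choose $l(\beta)<\nu$ different from $l(\alpha)$ for all $\alpha\in F(\beta)$. If $\alpha<\alpha'<\beta$ lie in one piece and $f(\alpha,\beta)=f(\alpha',\beta)$, then $l(\alpha)\ne l(\beta)$. So the function which sends $\beta$ to the pair consisting of its piece and $l(\beta)$ is good for $f$, and it takes at most $\nu$ values.
\end{proof}

\section{The Main Theorems}\label{sec:main}

We begin with the regular case.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $\dP=\dP_{\kappa^+}$. It is $\mu$-directed closed by Lemma \ref{lem:basic} and $\kappa^+$-cc by Lemma \ref{lem:cc}. Hence every nice $\dP$-name for a subset of $V_\kappa$ belongs to $H$ and is a $\dP_i$-name for all large $i<\kappa^+$.

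To see that $\kappa$ remains regular, let $p\in\dP$, and let $\dot h$ name a function from some $\eta<\kappa$ to $\kappa$. For $\xi<\eta$, choose a maximal antichain $A_\xi$ of conditions deciding $\dot h(\xi)$. Take $i<\kappa^+$ such that $p$ and all these antichains lie within $\dP_i$. Let $M\prec\cH_i$ be a model containing $p$, the sequence of antichains, and the function which records the decided values. By Lemma \ref{lem:basic}(3), $M$ is $i$-active in some $q\le p$ in $\dP_i$. By Proposition \ref{prop:proper}, each $A_\xi\cap M$ is predense below $q$. So $q$ forces that the range of $\dot h$ is included in $\delta_M$.

Let $G$ be generic, and put $l_k=\bigcup_{p\in G}l^p_k$. By Lemma \ref{lem:basic}(4), each $l_k$ is a total function from $\kappa$ to $\mu$. By Lemma \ref{lem:basic}(3), the heights of the models in $\bigcup_{p\in G}\cN^p_0$ are unbounded in $\kappa$. If $\delta<\delta'$ are consecutive heights, then $l_0$ is injective on $[\delta,\delta')$, so $|\delta'|=\mu$. Therefore $\kappa=\mu^+$ in $V[G]$.

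Counting nice names gives $2^\mu\le\kappa^+$. By Lemma \ref{lem:basic}(4) and genericity, the functions $l_k\uhr\mu$ for $k<\kappa^+$ are distinct. So $2^\mu=\mu^{++}$.

Finally, every ${<}\mu$-bounded $f\colon[\kappa]^2\to\kappa$ in $V[G]$ is the interpretation of some $\dot f_k$, by the choice of $\phi$. Then $l_k$ is good for $f$, and Lemma \ref{lem:good} gives $\RR(\mu)$.
\end{proof}

For the singular case we use Laver's theorem \cite{La}: a supercompact cardinal $\mu$ can be made to remain supercompact after every $\mu$-directed closed forcing, by a poset of size $\mu$. This poset can be taken to be $\chi$-directed closed for any prescribed $\chi<\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu<\kappa$ be supercompact. Apply Laver's theorem to $\mu$. Then apply it to $\kappa$, using a $\mu$-directed closed poset, and add a Cohen subset of $\kappa^+$. Now $\mu$ is indestructibly supercompact, $\kappa$ is supercompact and $2^\kappa=\kappa^+$. Force with the poset of Theorem \ref{thm:regular}, and call the result $V$. In $V$, the cardinal $\mu$ is supercompact, $2^\mu=\mu^{++}$, and $\RR(\mu)$ holds.

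By Lemma \ref{lem:existence}, there is a measure sequence $w$ on $\mu$ with $\ell_w=\mu^+$. Let $G$ be $\dR_w$-generic, with associated club $C$. By Lemma \ref{lem:regular}, $\mu$ is inaccessible in $V[G]$, so $W=(V_\mu)^{V[G]}$ is a model of $\mathsf{ZFC}$.

Let $\lambda$ be a singular cardinal of $W$. By Lemma \ref{lem:cardinals}, $\lambda$ is a limit point of $C$ and a strong limit, its first two successors are those of $V$, and $2^\lambda=\lambda^{++}$. This is (1).

Write $\lambda=\kappa_v$, where $v$ occurs in $G$. We have $\ell_v>0$ because $\lambda$ is a limit point of $C$, and $\ell_v<\lambda^+$ by the definition of $Y_\mu$. Let $\theta<\lambda$, and let $f\colon[\lambda^+]^2\to\lambda^+$ be $\theta$-bounded in $W$. The coloring $f$, together with injections of its fibers into $\theta$, is coded by a subset of $\lambda^+$. By Lemma \ref{lem:cardinals}(1), $f$ belongs to $V[G_v]$ and is $\theta$-bounded there. Theorem \ref{thm:transfer} gives $\lambda$ many $f$-rainbow sets which cover $\lambda^+$, and this family belongs to $W$. This is (2).
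\end{proof}

\section{Open Questions}\label{sec:questions}

By Theorem \ref{thm:main} and Zhang's theorem on singular strong limits \cite{Zh}, the rainbow Ramsey theorem can hold at all singular cardinals and all their successors. Theorem \ref{thm:regular} treats the successor of one regular cardinal. Its proof depends on the iteration having length $\kappa^+$, through Lemma \ref{lem:models}(2), and we do not know how to treat two adjacent cardinals together.

\begin{question}
Can $\kappa\to^*(\kappa)^2_{2\bdd}$ hold for $\kappa=\omega_1$ and $\kappa=\omega_2$ simultaneously? Can it hold for every infinite cardinal $\kappa$?
\end{question}

The same restriction on the length determines the cardinal arithmetic of our model.

\begin{question}
Is $\aleph_{\omega+1}\to^*(\aleph_{\omega+1})^2_{2\bdd}$ consistent with $\aleph_\omega$ being a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+2}$?
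\end{question}

Lastly, there is a wide gap between our hypothesis and the lower bound which comes from the failure of the singular cardinals hypothesis.

\begin{question}
What is the consistency strength of $\aleph_{\omega+1}\to^*(\aleph_{\omega+1})^2_{2\bdd}$ with $\aleph_\omega$ a strong limit?
\end{question}

\end{document}
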